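\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Balanced metrics and the sum of the positive compact roots]
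{Balanced metrics on real simple Lie groups and the sum of the positive compact roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giusti and Podest\`a that an
even-dimensional non-compact simple Lie group of inner type carries an invariant
complex structure with an invariant balanced metric. The complex structure comes
from any ordering for which the sum of the positive compact roots is dominant.
The metric comes from a single reflection identity, followed by a small linear
correction. The proof uses no classification, no Dynkin or Vogan diagrams and no
case distinction.
\end{abstract}

\maketitle

\section{Introduction}

When a complex manifold of complex dimension $n$ is not K\"ahler, one may still
look for Hermitian metrics whose fundamental form $\om$ obeys a weaker closedness
condition. Two of the most studied are the balanced condition $d\om^{n-1}=0$
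(see \cite{Mi}) and the pluriclosed condition $\partial\bar\partial\om=0$.

Semisimple Lie groups are a natural place to test them. In even dimension they
have left-invariant complex structures (\cite{Sam}, \cite{Mo}, see also
\cite{Sn}), and they have cocompact lattices (\cite{Bo}). In the compact case
these complex structures are never balanced (\cite{FGV}). Giusti and Podest\`a
\cite{GP} discovered that, on the contrary, every even-dimensional non-compact
simple group of inner type has an invariant balanced structure. They reduced the
problem to finding an ordering of the roots for which a positive combination of
all the positive compact roots equals a positive combination of all the positive
non-compact roots. They then went through the list of real forms to select
suitable simple roots and solved the equation in the corresponding coordinates,
with a separate computation for $\mathfrak{so}(1,2m)$.

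More recently Kwong \cite[Theorem B]{Kw} determined exactly which regular complex
structures on a real semisimple group are balanced. His theorem contains the one
in \cite{GP}, and its proof combines root system arguments with a classification
of the Vogan diagrams that have to be excluded. A statement essentially dual to
the solvability of the same equation occurs in the work of Liu and Shen on
non-classical flag domains (\cite[Proposition 2.2]{LS}). We also mention the
balanced metrics found in \cite{FGM} for non-regular complex structures on
$\mathfrak{sl}(2m-1,\mathbb R)$.

The aim of this note is to prove the theorem of Giusti and Podest\`a by writing a
solution down. Let $\xi$ be the sum of the positive compact roots, and order the
remaining roots so that $\xi$ is dominant. Because reflections in compact roots
permute the non-compact roots, one has
$$\sum_{\a>0\ \text{compact}}\lambda_\a\,\a\ =
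  \sum_{\b>0\ \text{non-compact}}\ip{\b}{\xi}\,\b$$
with explicit constants $\lambda_\a>0$. This is already the required relation,
except that the roots orthogonal to $\xi$ have coefficient zero. The other roots
span, so a small correction makes every coefficient positive. We do not recover
the finer classification of \cite{Kw}.

The complex structures and the reduction to an equation on roots are those of
\cite{GP}, and we derive them again for completeness. The reflection identity is
a root-theoretic form of the classical fact that the trace form of a
representation is proportional to the Killing form on each simple ideal.
Orderings which make $\xi$ dominant are familiar from Vogan's theory of lowest
$K$-types (\cite{Vo}). Our contribution is the observation that together they
solve the balanced equation.

The note is organized in three further sections. Section 2 fixes the notation and
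obtains the balanced equation. Section 3 contains Theorem \ref{main} and its
proof. Section 4 records some properties of the compact quotients.

\section{Preliminaries}

Throughout, $\G_o$ is a connected non-compact simple Lie group of dimension $2n$,
with Lie algebra $\gg_o$, and \emph{invariant} means left-invariant. We write
$\gg=\gg_o^c$ for the complexification, $B$ for its Killing form and
$x\mapsto\bar x$ for the conjugation with respect to $\gg_o$. We use only textbook
facts on real forms and root systems, for which we refer to \cite{He} and
\cite{Hu}.

\subsection{Simple Lie algebras of inner type}
Let $\gg_o=\gk+\gp$ be a Cartan decomposition, so that $\gp\neq0$ and $B$ is
negative definite on $\gk$ and positive definite on $\gp$. We assume that $\gg_o$
is of \emph{inner type}: there is an abelian subalgebra $\gt\subseteq\gk$ such that
$\gh=\gt^c$ is a Cartan subalgebra of $\gg$. In this case $\gg$ is simple. The form
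$B$ restricts to a scalar product $\ip{\cdot}{\cdot}$ on $V=i\gt$, by means of
which we regard the roots as an irreducible root system $R\subset V$. The
reflection in a root $\a$ is denoted by $s_\a$. Since $2n=\dim\gt+|R|$, the rank
$\dim\gt$ is even, and in particular at least $2$.

Each root space $\gg_\a$ lies either in $\gk^c$ or in $\gp^c$. Accordingly, $\a$ is
called \emph{compact} or \emph{non-compact}, and we put $\e_\a=1$ or $\e_\a=-1$.
This gives a partition $R=R_\gk\cup R_\gp$, where $R_\gk$ is the root system of
$\gk^c$. From $\overline{\gg_\a}=\gg_{-\a}$ we get $\e_{-\a}=\e_\a$. If $\a$, $\b$
and $\a+\b$ are roots, then $[\gg_\a,\gg_\b]=\gg_{\a+\b}$ gives
$\e_{\a+\b}=\e_\a\e_\b$. We need two consequences.

\begin{itemize}
\item[(a)] \emph{If $\a\in R_\gk$, then $s_\a$ permutes $R_\gp$.} Indeed, for
$\b\in R_\gp$ the root $s_\a\b$ lies in the $\a$-string through $\b$. This string
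has no gaps, so $\e$ is constant along it.
\item[(b)] \emph{Neither $R_\gp$ nor $R_\gk$ is empty.} The first claim holds as
$\gp\ne0$. For the second, an irreducible root system of rank at least $2$
contains a triple $\a,\b,\a+\b$, and these cannot all be non-compact.
\end{itemize}

The signs of $B$ on $\gk$ and $\gp$ allow us to choose $E_\a\in\gg_\a$ with
$B(E_\a,\bar E_\a)=-\e_\a$. Then
\begin{equation}\label{bracket}
[E_\a,\bar E_\a]=-\e_\a\,\a .
\end{equation}

\subsection{Invariant complex structures}\label{cx}
Choose a complex structure on the even-dimensional vector space $\gt$, with
$i$-eigenspace $\gh_1\subset\gh$, and a system of positive roots $R^+$. Then
$$\gq=\gh_1\oplus\bigoplus_{\a\in R^+}\gg_\a$$
is a subalgebra and $\gg=\gq\oplus\bar\gq$. Hence $\gq$ is the space of
$(1,0)$-vectors of an invariant complex structure $\J$ on $\G_o$. We put
$R_\gk^+=R_\gk\cap R^+$ and $R_\gp^+=R_\gp\cap R^+$.

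\subsection{Invariant metrics and the balanced condition}
A basis $Z_1,\dots,Z_n$ of $\gq$, with dual $(1,0)$-forms $\zeta^1,\dots,\zeta^n$,
defines an invariant Hermitian metric with fundamental form
$\om=i\sum_j\zeta^j\wedge\bar\zeta^j$. Given numbers $g_\a>0$ for $\a\in R^+$, we
take the basis formed by the vectors $\sqrt{g_\a}\,E_\a$ and by any basis of
$\gh_1$.

\begin{proposition}[{\cite[\S2.3]{GP}}]\label{crit}
This metric is balanced if and only if
\begin{equation}\label{eq}
\sum_{\a\in R_\gk^+}g_\a\,\a=\sum_{\b\in R_\gp^+}g_\b\,\b .
\end{equation}
\end{proposition}

\begin{proof}
We follow the usual argument for unimodular Lie algebras (cf.\ \cite{AV}). Every
invariant $(2n-1)$-form is closed, because it can be written as $\iota_x\om^n$ with
$x\in\gg$, and $d\,\iota_x\om^n=-\Tr(\ad x)\,\om^n=0$. Applying this to
$\eta\wedge\om^{n-1}$, where $\eta$ is any invariant complex $1$-form, we get
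\begin{equation}\label{parts}
\eta\wedge d\om^{n-1}=d\eta\wedge\om^{n-1}
=-\frac in\sum_j d\eta(Z_j,\bar Z_j)\,\om^n
=\frac in\,\eta\Big(\sum_j[Z_j,\bar Z_j]\Big)\,\om^n .
\end{equation}
So $d\om^{n-1}=0$ if and only if $\sum_j[Z_j,\bar Z_j]=0$. As $\gh$ is abelian,
\eqref{bracket} shows that this sum equals $-\sum_{\a\in R^+}\e_\a g_\a\,\a$.
\end{proof}

\section{Main result}

We can now prove the theorem of Giusti and Podest\`a (\cite[Theorem 3.1]{GP}).

\begin{theorem}\label{main}
Let $\G_o$ be a non-compact simple Lie group of inner type and of even dimension.
Then there exist on $\G_o$ an invariant complex structure $\J$ and an invariant
$\J$-Hermitian metric which is balanced.
\end{theorem}

By Proposition \ref{crit}, we have to find an ordering for which \eqref{eq} has a
positive solution. We use two elementary lemmas.

\begin{lemma}\label{span}
The non-compact roots span $V$. For every non-zero $\xi\in V$, the roots which are
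not orthogonal to $\xi$ also span $V$.
\end{lemma}

\begin{proof}
Let $A$ be either of these two non-empty sets, and let $\g\in R$. If $\g\notin A$,
then $s_\g$ permutes $A$: in the first case by (a), in the second because
$s_\g\xi=\xi$. If $\g\in A$, then $s_\g$ preserves the span of $A$, because
$s_\g x\in x+\mathbb R\g$. The span of $A$ is thus stable under the Weyl group,
which acts irreducibly on $V$ (\cite[\S10.4, Lemma B]{Hu}).
\end{proof}

\begin{lemma}\label{refl}
For every compact root $\a$,
\begin{equation}\label{eigen}
\frac12\sum_{\b\in R_\gp}\ip{\b}{\a}\,\b=\lambda_\a\,\a,
\qquad\text{where}\quad
\lambda_\a=\frac1{2\ip{\a}{\a}}\sum_{\b\in R_\gp}\ip{\b}{\a}^2>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $s_\a$ permutes $R_\gp$ and $\ip{s_\a\b}{\a}=-\ip{\b}{\a}$, the reflection
$s_\a$ sends the left-hand side to its opposite. That vector is therefore a
multiple of $\a$, and the scalar product with $\a$ gives the factor. The factor is
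positive because $R_\gp$ spans $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a positive system $R_\gk^+$ of $R_\gk$, non-empty by (b), and set
$$\xi=\sum_{\a\in R_\gk^+}\a .$$
The sum of the positive roots of a root system is strictly dominant
(\cite[\S13.3, Lemma A]{Hu}), so $\ip{\a}{\xi}>0$ for all $\a\in R_\gk^+$. Let $R^+$
be the positive system of any Weyl chamber of $R$ whose closure contains $\xi$.
Then $\ip{\g}{\xi}\geq0$ for all $\g\in R^+$, and consequently $R^+\cap R_\gk$ is the
system $R_\gk^+$ we started from. Summing \eqref{eigen} over $\a\in R_\gk^+$ and
grouping $\b$ with $-\b$, we obtain
\begin{equation}\label{key}
\sum_{\a\in R_\gk^+}\lambda_\a\,\a=\sum_{\b\in R_\gp^+}\ip{\b}{\xi}\,\b .
\end{equation}
In other words, $c_\a=\lambda_\a$ for $\a\in R_\gk^+$ and $c_\b=\ip{\b}{\xi}$ for
$\b\in R_\gp^+$ define a solution $c$ of the linear equation \eqref{eq}. It is
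positive on $S=\{\g\in R^+:\ip{\g}{\xi}\neq0\}$ and zero on $R^+\setminus S$.

By Lemma \ref{span}, $S$ spans $V$. Hence \eqref{eq} also has a real solution $b$
with $b_\g=1$ for all $\g\in R^+\setminus S$: insert these values and solve for the
coefficients of the roots in $S$. For small $t>0$, the solution $g=c+tb$ is
positive on all of $R^+$, and Proposition \ref{crit} concludes the proof.
\end{proof}

\begin{remark}
As an illustration, take $\gg_o=\mathfrak{so}(3,2)$. Here
$R_\gk=\{\pm(e_1-e_2)\}$ and $R_\gp=\{\pm2e_1,\pm2e_2,\pm(e_1+e_2)\}$, and we
rescale the scalar product so that $e_1,e_2$ are orthonormal. With $\xi=e_1-e_2$ we
may take $R_\gp^+=\{2e_1,-2e_2,e_1+e_2\}$. Then \eqref{key} is the case $t=0$ of
$$4(e_1-e_2)=\big(2-\tfrac t2\big)(2e_1)+\big(2+\tfrac t2\big)(-2e_2)+t(e_1+e_2),$$
and every $t\in(0,4)$ gives a balanced metric.
\end{remark}

\begin{remark}
In solving \eqref{eq} we did not use the parity of the rank, but only that the
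rank is at least $2$. For a semisimple algebra, \eqref{eq} splits into one equation
for each simple ideal. So the same proof applies to every even-dimensional
semisimple group whose simple factors are non-compact, of inner type and not
locally isomorphic to $\mathrm{SL}(2,\mathbb R)$. This case is also covered by
\cite{Kw}.
\end{remark}

\section{Geometric properties}

By Borel's theorem \cite{Bo}, $\G_o$ contains a discrete subgroup $\Gamma$ such that
$\M=\Gamma\backslash\G_o$ is compact. Invariant tensors descend to every such
quotient, so Theorem \ref{main} makes $\M$ a compact balanced manifold. The next two
properties, obtained in \cite[Theorem 5.1]{GP}, also hold for our structures.

\begin{proposition}
The first Chern class of $(\M,\J)$ is zero, and the balanced metric of Theorem
\ref{main} has zero Chern scalar curvature.
\end{proposition}

\begin{proof}
The invariant form $\Omega=\zeta^1\wedge\dots\wedge\zeta^n$ is a smooth nowhere
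vanishing section of the canonical bundle, so $c_1(\M)=0$. The Chern connection $D$
is invariant, hence $D\Omega=\eta\otimes\Omega$ for an invariant complex $1$-form
$\eta$, and the Chern--Ricci form is a constant multiple of $d\eta$. Its trace with
respect to $\om$ vanishes, since
$d\eta\wedge\om^{n-1}=\eta\wedge d\om^{n-1}=0$ by \eqref{parts}.
\end{proof}

\begin{remark}
It is also shown in \cite{GP} that the compact quotients constructed there have no
pluriclosed metric. We do not reprove this separate result, but it remains true
for our choice of $\J$. Indeed, by \cite[Theorem A]{Kw}, if an invariant complex
structure on a semisimple group commutes with the adjoint action of a Cartan
subalgebra, then no quotient by a cocompact lattice carries both a balanced and a
pluriclosed metric. The structures of \S\ref{cx} commute with $\ad(\gt)$.
\end{remark}

\begin{thebibliography}{FGM}

\bibitem[AV]{AV} A. Andrada and R. Villacampa, \emph{Abelian balanced Hermitian
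structures on unimodular Lie algebras}, Transform. Groups \textbf{21} (2016),
903--927.

\bibitem[Bo]{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric
spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[FGM]{FGM} A. Fino, G. Grantcharov and A. Mainenti, \emph{$p$-K\"ahler
structures on fibrations and reductive Lie groups}, arXiv:2601.21849.

\bibitem[FGV]{FGV} A. Fino, G. Grantcharov and L. Vezzoni, \emph{Astheno-K\"ahler
and balanced structures on fibrations}, Int. Math. Res. Not. IMRN (2019),
7093--7117.

\bibitem[GP]{GP} F. Giusti and F. Podest\`a, \emph{Real semisimple Lie groups and
balanced metrics}, Rev. Mat. Iberoam. \textbf{39} (2023), 711--729. Our numbering
refers to arXiv:2106.14557v1.

\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Introduction to Lie Algebras and
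Representation Theory}, Graduate Texts in Mathematics 9, Springer, New York, 1972.

\bibitem[Kw]{Kw} J. Kwong, \emph{Balanced and pluriclosed metrics on real
semisimple Lie groups}, arXiv:2604.25239.

\bibitem[LS]{LS} K. Liu and Y. Shen, \emph{Vanishing theorems and geometric
structures on non-classical flag domains}, arXiv:2405.16536.

\bibitem[Mi]{Mi} M. L. Michelsohn, \emph{On the existence of special metrics in
complex geometry}, Acta Math. \textbf{149} (1982), 261--295.

\bibitem[Mo]{Mo} A. Morimoto, \emph{Structures complexes invariantes sur les
groupes de Lie semi-simples}, C. R. Acad. Sci. Paris \textbf{242} (1956),
1101--1103.

\bibitem[Sa]{Sam} H. Samelson, \emph{A class of complex-analytic manifolds},
Portugal. Math. \textbf{12} (1953), 129--132.

\bibitem[Sn]{Sn} D. M. Snow, \emph{Invariant complex structures on reductive Lie
groups}, J. Reine Angew. Math. \textbf{371} (1986), 191--215.

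\bibitem[Vo]{Vo} D. A. Vogan, \emph{The algebraic structure of the representation
of semisimple Lie groups I}, Ann. of Math. \textbf{109} (1979), 1--60.

\end{thebibliography}

\end{document}
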